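\documentclass[abstract,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{rrule}[theorem]{Reduction Rule}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\poly}{poly}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\collapse}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP/poly}}}

\title{On approximate data reduction for the directed Rural Postman Problem: A kernelization scheme and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
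\maketitle

\begin{abstract}
\noindent
The Directed Rural Postman Problem (DRPP) asks for a cheapest closed walk through a given multiset~$R$ of arcs of a weighted digraph. Let $b$ be the number of vertices at which $R$ is imbalanced and $c$ the number of connected components of~$R$. Van Bevern, Fluschnik, and Tsidulko gave a polynomial-size approximate kernelization scheme (PSAKS) for the undirected problem with parameter~$b+c$ and asked whether it generalizes to digraphs. We show that DRPP has a PSAKS: every instance can be reduced to $O((b+c)^2c^{4/\eps+1}/\eps^2)$ vertices at the loss of a factor~$1+\eps$. We also show that the efficiency of the undirected scheme, which is polynomial in~$1/\eps$, does not generalize. Unless \collapse, no scheme for DRPP has size and running time $2^{2^{o(1/\eps)}}$ times a fixed polynomial, even for $b=0$ and weights 0 and~1. Under the same assumption, the exponent $O(1/\eps)$ of our scheme is optimal if there are Ruzsa--Szemer\'edi graphs with polynomially many induced matchings of linear size. Removing~$\eps$ from the exponent would therefore settle a long-standing question of extremal graph theory.
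\end{abstract}

\section{Introduction}

We investigate how far instances of the following arc routing problem can be shrunk if a small loss in solution quality is tolerated.

\begin{problem}[Directed Rural Postman Problem, DRPP]\leavevmode
\begin{compactdesc}
\item[Instance:] A strongly connected digraph $G=(V,A)$, arc weights $\omega\colon A\to\mathbb N\cup\{0\}$, and a nonempty multiset~$R$ of \emph{required arcs}.
\item[Task:] Find a closed walk of minimum weight that contains each arc at least as often as $R$ does.
\end{compactdesc}
\end{problem}

\noindent
Any closed walk containing~$R$ is a \emph{tour}. The problem models street services in networks with one-way roads and contains the Asymmetric Traveling Salesman Problem (ATSP). We denote by~$b$ the number of vertices whose in- and outdegree in~$R$ differ, and by~$c$ the number of weakly connected components of~$R$.

Van Bevern, Fluschnik, and Tsidulko~\cite{BFT20} reduced the undirected problem to $2b+O(c/\eps)$ vertices, where $b$ counts the vertices of odd degree in~$R$. Their reduction takes $O(|V|^3+|R|)$ time and loses a factor of~$1+\eps$. It replaces each deleted vertex by a nearby retained one. In a digraph, a vertex may have no other vertex that is near in both directions, and they left open whether a scheme for the parameter $b+c$ exists for DRPP. We answer this question.

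\subsection{Our contributions and outline of this paper}

Section~\ref{sec:prelims} fixes the terminology and states the known results that we use. Section~\ref{sec:structure} describes the structure of near-optimal tours.

In Section~\ref{sec:hard}, we show that nothing close to the undirected bound is possible. An \emph{$(n,r,q)$-RS graph} (after Ruzsa and Szemer\'edi~\cite{RS78}) is a bipartite graph with $n$ vertices on each side whose edge set is partitioned into $q$ induced matchings of $r$ edges each.

\begin{theorem}\label{thm:hard}
Unless \collapse, the following holds for DRPP, even for $b=0$ and weights 0 and~1.
\begin{compactenum}[(i)]
\item There is no scheme that, given~$\eps$ and an instance~$I$, yields a $(1+\eps)$-approximate kernel of size $g(\eps)\cdot c^{O(1)}$ in time $g(\eps)\cdot|I|^{O(1)}$, where $g(\eps)=2^{2^{o(1/\eps)}}$.
\item Suppose that, for some constants $\gamma,\delta>0$, there are $(n,\lceil\gamma n\rceil,\lceil n^\delta\rceil)$-RS graphs for all sufficiently large~$n$. Then there is a $\theta>0$ such that, for each sufficiently small fixed $\eps>0$, there is no $(1+\eps)$-approximate kernel of size $O(c^{\theta/\eps})$.
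\end{compactenum}
\end{theorem}

\noindent
In Section~\ref{sec:psaks}, we show that polynomial size is nevertheless attainable for every fixed~$\eps$.

\begin{theorem}\label{thm:psaks}
Given a rational $\eps\in(0,1]$ and a DRPP instance~$I$, one can compute in $c^{O(1/\eps)}\poly(|I|/\eps)$ time a DRPP instance~$I'$ such that, for $N=(b+c)^2c^{4/\eps+1}/\eps^2$,
\begin{compactenum}[(i)]
\item $I'$ has $O(N)$ vertices and $O(N)$ required arcs,
\item all weights in $I'$ are $O(N/\eps)$, and
\item for every $\alpha\ge1$, each $\alpha$-approximate tour for~$I'$ can be turned in polynomial time into an $\alpha(1+\eps)$-approximate tour for~$I$.
\end{compactenum}
\end{theorem}

\paragraph{Discussion of our results.}
Theorem~\ref{thm:psaks} is the PSAKS asked for in~\cite{BFT20}. If an optimal tour makes $d$ traversals in addition to the required ones, then $b\le2d$ and $c\le d+1$. Hence it is also a PSAKS for~$d$.

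Theorem~\ref{thm:hard}(i) separates the directed from the undirected problem. For $b=0$, the latter can be reduced to $O(c/\eps)$ vertices, whereas an efficient scheme for the former needs a doubly exponential dependence on~$1/\eps$.

Theorem~\ref{thm:hard}(ii) matches the exponent of Theorem~\ref{thm:psaks} up to a constant factor, but its hypothesis is open. For small constant~$r/n$, the published bounds on the largest possible~$q$ are $n^{\Omega(1/\log\log n)}$ from below~\cite{FLN02} and $n^{1-o(1)}$ from above~\cite{Fox11}; see~\cite{Pra25}. A scheme of size $g(\eps)(b+c)^{O(1)}$ for \emph{any} function~$g$ would thus imply either \collapse\ or that, for all $\gamma,\delta>0$, the upper bound drops to~$n^\delta$ for infinitely many~$n$. We do not decide whether such a scheme exists, nor whether $b$ can be dropped from Theorem~\ref{thm:psaks}.

\subsection{Related work}

\paragraph{Classical complexity.}
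DRPP is NP-hard~\cite{LR76}. It has a constant-factor approximation, obtained by combining a reduction to ATSP~\cite{BKS17} with the algorithm of Svensson, Tarnawski, and V\'egh~\cite{STV20}. The undirected problem was recently approximated within a factor below~$3/2$~\cite{LLL26}.

\paragraph{Parameterized complexity and exact kernelization.}
DRPP is fixed-parameter tractable with respect to~$d$~\cite{DMNW13}. For polynomially bounded weights, there is a randomized fixed-parameter algorithm with respect to~$c$~\cite{GWY17}. There is no exact kernel of size polynomial in~$d$ unless the polynomial hierarchy collapses~\cite{SBNW11}, and the problem is even WK[1]-hard for this parameter~\cite{BFT20}.

\paragraph{Lossy kernelization.}
The framework is due to Lokshtanov et al.~\cite{LPRS17}. To our knowledge, the best previous approximate kernel for DRPP has $c$ vertices and turns $\alpha$-approximations into $(\alpha+1)$-approximations~\cite{BKS17,BFT20}, so it loses a factor of two.

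Our scheme cuts a solution into short pieces and stores a cheapest piece of each type. This is the strategy of the PSAKS for Steiner Tree~\cite{LPRS17}, which rests on the theorem of Borchers and Du~\cite{BD97}. What is new is how the cuts are paid for under asymmetric distances.

Our lower bound is a gap composition in the sense of~\cite{LPRS17}. Dell and van Melkebeek~\cite{DM14} used Ruzsa--Szemer\'edi-type packings in lower bounds for exact kernels. RS graphs also govern the one-way communication complexity of approximate matching~\cite{GKK12}, and Fomin et al.~\cite{FLL23} related them to upper bounds for lossy kernelization protocols.

\section{Preliminaries}\label{sec:prelims}

\subsection{Sets and graphs}
We write $[q]=\{1,\dots,q\}$ and use $\uplus$ for the sum of multisets. Digraphs may have loops and parallel arcs, each with its own weight. A multiset~$R$ of arcs is identified with the digraph that it forms on its set $V(R)$ of end points. Connectivity means weak connectivity.

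The \emph{excess} of a vertex is its indegree minus its outdegree. A vertex is \emph{balanced} if its excess is zero, and a digraph is balanced if all its vertices are. The \emph{total excess} is the sum of all positive excesses. A connected balanced digraph has an Euler tour.

\subsection{Approximate kernelization}
We denote the weight of an optimal tour for~$I$ by $\OPT(I)$. Following~\cite{LPRS17}, a \emph{$(1+\eps)$-approximate kernelization} is a pair of polynomial-time algorithms. The first maps~$I$ to an instance~$I'$, the \emph{kernel}, whose encoding length (its \emph{size}) is bounded by a function of the parameter. The second, given $I$, $I'$, and an $\alpha$-approximate solution for~$I'$, returns an $\alpha(1+\eps)$-approximate solution for~$I$. A \emph{PSAKS} provides such a pair with polynomial size for each $\eps>0$. The time bound in Theorem~\ref{thm:hard}(i) refers to both algorithms.

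\subsection{Tools for kernelization hardness}
In an \emph{oracle communication protocol}, a polynomial-time player holds the input and talks to a computationally unbounded player who does not see it. The \emph{cost} is the number of bits sent by the first player. If the first player is \emph{co-nondeterministic}, then an input is accepted if and only if all her computation paths accept.

\begin{proposition}[Complementary Witness Lemma \cite{DM14}]\label{prop:dvm}
Let $L$ be a language and $p\colon\mathbb N\to\mathbb N$ be positive and polynomially bounded. Suppose that an oracle communication protocol of cost $O(p(s)\log p(s))$, whose first player may be co-nondeterministic, decides whether at least one of $p(s)$ inputs of length at most~$s$ is in~$L$. Then $L\in\mathrm{coNP/poly}$.
\end{proposition}

\noindent
The next statement is Dinur's assignment tester, with its constant-size alphabet written in binary.

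\begin{proposition}[{\cite[Corollary~9.3]{Din07}}]\label{prop:dinur}
There are constants $\ell_0$ and $\eta_0>0$ and a polynomial-time algorithm that maps a satisfiable Boolean circuit~$\Phi$ with input variables~$X$ to a nonempty list~$\Psi$ of constraints, each on at most $\ell_0$ Boolean variables from a set $X\cup Y$, such that
\begin{compactenum}[(i)]
\item every assignment satisfying~$\Phi$ extends to one satisfying all of~$\Psi$, and
\item an assignment of $X\cup Y$ whose restriction to~$X$ has Hamming distance~$\mu$ from the nearest assignment satisfying~$\Phi$ violates at least $\eta_0\mu|\Psi|/|X|$ constraints.
\end{compactenum}
\end{proposition}

\noindent
We use two more standard objects, both computable in polynomial time.
\begin{compactitem}
\item For each~$s$, there is a code $E\colon\{0,1\}^s\to\{1,2\}^m$ with $s\le m\le\poly(s)$ whose words pairwise differ in at least $m/4$ places. One can concatenate a Reed--Solomon code with a Hadamard code.
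\item On any number of vertices, there is an \emph{expander}: a multigraph whose degrees are bounded by an absolute constant and in which each set~$S$ of at most half of the vertices is left by at least $|S|$ edges (see~\cite{Din07}).
\end{compactitem}
Finally, we need the RS graphs of Fischer et al.~\cite{FLN02}. We include a simple variant of their construction.

\begin{proposition}\label{prop:rs}
For each even $d\ge2$ and $n=(2d)^d$, an $(n,n/4,q)$-RS graph with $e^{d/8}/2\le q\le2^d$ is computable in $\poly(n)$ time.
\end{proposition}
\begin{proof}
Greedily choose vectors $u\in\{-1,1\}^d$ whose pairwise inner products have absolute value at most~$d/2$. By Hoeffding's inequality, each choice excludes at most a $2e^{-d/8}$ fraction of all vectors, so we get $q\ge e^{d/8}/2$ of them. Let both sides be copies of $\mathbb Z_{2d}^d$. For each chosen~$u$, let $M_u$ join~$x$ on the left to $x+u$ on the right whenever $\langle x,u\rangle\in\{0,\dots,d/2-1\}$ modulo~$2d$. Then $|M_u|=n/4$, and the right ends~$y$ of~$M_u$ satisfy $\langle y,u\rangle\in\{d,\dots,3d/2-1\}$. An edge of another matching that starts at a left end of~$M_u$ ends at a vertex~$y$ with $\langle y,u\rangle\in\{-d/2,\dots,d-1\}$. These two ranges are disjoint modulo~$2d$, so $M_u$ is induced.
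\end{proof}

\section{Solution structure}\label{sec:structure}

Throughout this section, $I=(G,R,\omega)$ is a DRPP instance, and a \emph{component} is a connected component of~$R$. After recalling Eulerian extensions, we show that most of an optimal solution can be fixed in advance if the total excess is large. We then show that near-optimal solutions can be assembled from short pieces.

\subsection{Eulerian extensions}

\begin{definition}
Let $\dist(u,v)$ be the minimum weight of a walk from~$u$ to~$v$ in~$G$. A \emph{jump} is a pair $(u,v)$ of vertices of~$V(R)$, regarded as an arc of weight $\dist(u,v)$. A multiset~$S$ of jumps is a \emph{balancing} if $R\uplus S$ is balanced. It is an \emph{Eulerian extension} if $R\uplus S$ is also connected.
\end{definition}

\noindent
Jumps satisfy the triangle inequality. The following correspondence is well known~\cite{DMNW13}.

\begin{proposition}\label{prop:ee}
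In polynomial time, a tour~$W$ can be turned into an Eulerian extension~$S$ with $|S|\le|R|$ and $\omega(R)+\omega(S)\le\omega(W)$, and an Eulerian extension~$S$ into a tour of weight $\omega(R)+\omega(S)$.
\end{proposition}
\begin{proof}
Select one traversal in~$W$ for each element of~$R$ and replace the walks between consecutive selected traversals by jumps. Conversely, replace the jumps in an Euler tour of $R\uplus S$ by shortest paths.
\end{proof}

\subsection{Jumps of high multiplicity}

A balancing is an integral flow without capacities, so one of minimum weight is computable in polynomial time. By the triangle inequality, we can choose a minimum-weight balancing~$M$ in which each jump leads from a vertex of positive excess to one of negative excess.

\begin{lemma}\label{lem:prox}
Let $F$ arise from~$M$ by lowering the multiplicity of each jump by $c-1$, or to zero if it is smaller. Then some minimum-weight Eulerian extension contains~$F$.
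\end{lemma}
\begin{proof}
Let $D$ be a minimum-weight Eulerian extension and $T\subseteq D$ be a set of $c-1$ jumps such that $R\uplus T$ is connected. Since $D\setminus T$ balances $R\uplus T$, each minimum-weight balancing~$M_T$ of $R\uplus T$ gives a minimum-weight Eulerian extension $T\uplus M_T$.

Start with~$M$ and add the jumps of~$T$ to~$R$ one at a time. Adding $(u,v)$ calls for one more unit of flow from~$v$ to~$u$. Sending it along a shortest simple path in the residual network yields a minimum-weight flow for the new demands~\cite[Chapter~9]{AMO93}. This lowers the multiplicity of each jump by at most one. After $c-1$ steps, we have a choice of~$M_T$ that contains~$F$.
\end{proof}

\subsection{Short pieces}

Fix a set~$Z$ of at most $b+c$ \emph{terminals}, consisting of all imbalanced vertices and one vertex of each component.

\begin{definition}
Let $C_1,\dots,C_\ell$ be components. An \emph{itinerary of length~$\ell$} is either
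\begin{compactitem}
\item a sequence $(u,C_1,\dots,C_\ell,v)$ with $u,v\in Z$ and $\ell\ge0$, which is \emph{realized} by each walk of jumps $(u,x_1,\dots,x_\ell,v)$ with $x_i\in C_i$, or
\item a sequence $(C_1,\dots,C_\ell)$ with $\ell\ge1$, which is realized by each closed walk of jumps $(x_1,\dots,x_\ell,x_1)$ with $x_i\in C_i$.
\end{compactitem}
\end{definition}

\noindent
We want to reroute a solution so that it frequently passes through terminals. A detour to a terminal of the current component can be far more expensive than the component itself, which need not be strongly connected. We therefore charge the detours to larger Eulerian subgraphs that depend on the optimal solution.

\begin{lemma}\label{lem:pieces}
Let $t\ge1$ and fix a minimum-weight realization of each itinerary of length at most $2t-1$. There is an Eulerian extension~$D'$ composed of copies of these realizations such that $\omega(R)+\omega(D')\le(1+1/t)\,\OPT(I)$.
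\end{lemma}
\begin{proof}
Let $D$ be a minimum-weight Eulerian extension. By flow decomposition, $D$ splits into closed walks and \emph{open} walks, each of the latter starting and ending at imbalanced vertices.

\emph{Clusters.} Let $D_0$ contain, for each open walk, the jump from its first to its last vertex. Then $R\uplus D_0$ is balanced. We call its connected components \emph{clusters} and write $\lambda(Q)$ for the total arc weight of a cluster~$Q$. By the triangle inequality,
\begin{equation}\label{eq:lambda}
\sum_Q\lambda(Q)=\omega(R)+\omega(D_0)\le\OPT(I).
\end{equation}
Choose a terminal~$z_Q$ in each cluster~$Q$. Since $Q$ has an Euler tour,
\begin{equation}\label{eq:round}
\dist(x,z_Q)+\dist(z_Q,x)\le\lambda(Q)\qquad\text{for all }x\in V(Q).
\end{equation}

\emph{Anchors and stops.} Declare one cluster \emph{reached}. As long as there is an unreached cluster, some walk of the decomposition meets both a reached and an unreached cluster, because $R\uplus D$ is connected. Select such a walk. One of its visits to a reached cluster becomes its \emph{anchor}. For each unreached cluster that it meets, one of its visits becomes the \emph{stop} of this cluster, and the cluster is declared reached. No walk is selected twice, and each cluster but the first gets exactly one stop.

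Discard the closed walks that were not selected. Shortcut each remaining walk to its anchor and its stops (if it has any) and, if it is open, its two ends. An end that is also an anchor or a stop is listed twice. The weight does not increase.

\emph{Cutting.} On each walk, number the stops $1,2,\dots$ in their order, starting after the anchor if the walk is closed. For $\rho\in[t]$, call a stop \emph{cut} if its number is congruent to~$\rho$ modulo~$t$. By~\eqref{eq:lambda}, we can choose~$\rho$ so that the clusters of the cut stops have total weight at most $\OPT(I)/t$. One after another, replace each cut stop by the terminal~$z_Q$ of its cluster~$Q$. By the triangle inequality and~\eqref{eq:round}, each replacement costs at most $\lambda(Q)$.

Now split the walks at the cut stops. A closed walk without a cut stop has at most $t-1$ stops and one anchor. Every other piece starts and ends at terminals. In between, it has at most one anchor and at most $t-1$ stops, or at most $2(t-1)$ stops if it contains the anchor of a closed walk. Hence each piece realizes an itinerary of length at most $2t-1$. Replace it by the fixed realization of this itinerary, and let $D'$ be the result. Then $\omega(D')\le\omega(D)+\OPT(I)/t$.

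\emph{Feasibility.} Closed walks have stayed closed and open walks have kept their ends, so $R\uplus D'$ is balanced. For each jump of~$D_0$, there is a walk with the same ends in~$D'$. Thus the vertices of each cluster are mutually connected in $R\uplus D'$. Each anchor and each stop has stayed in its cluster. By induction on the order in which the clusters were reached, all of them are connected to the first one.
\end{proof}

\section{Hardness of efficient approximate kernelization}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}. We compose $q^t$ formulas into one instance with few components. A tour has to choose an index $w\in[q]^t$, and many of its subwalks have to carry this index in order to compare the $w$-th formula with a satisfiable one.

A subwalk can store a long word in the position at which it enters a required cycle. This memory is unreliable, since moving forward on the cycle is free and increases the word. We therefore write the word letter by letter and then erase it in reverse order, which exposes every increase. RS graphs let a subwalk learn a letter from~$[q]$ while visiting only two cycles.

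Section~\ref{sec:tests} defines an intermediate problem, Section~\ref{sec:tours} reduces it to DRPP, and Section~\ref{sec:compose} gives the composition.

\subsection{Test systems}\label{sec:tests}

\begin{definition}
A \emph{test} $T=(H,\ell,P)$ consists of an $(n,r,q)$-RS graph~$H$ with matchings $M_1,\dots,M_q$, a length $\ell\ge1$, and a set $P\subseteq[q]^\ell$. Its \emph{slots} are the pairs $(j,y)$ of a \emph{stage} $j\in[2\ell]$ and a vertex~$y$ of~$H$. The \emph{trace} of a word $w\in[q]^\ell$ is
\[
U(w)=\{(i,y),\,(2\ell+1-i,y)\mid i\in[\ell],\ y\in V(M_{w_i})\}.
\]
A \emph{test system} consists of Boolean variables and tests, possibly with different RS graphs, in which each slot is labeled by a literal.

An assignment~$f$ \emph{selects} the slots whose literals it makes true. Let $S$ be the set of selected slots of~$T$. We say that $f$ \emph{passes}~$T$ if $S=U(w)$ for some $w\in P$. Its \emph{error} on~$T$ is
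\[
\err(f,T)=\max\bigl(\{0\}\cup\{r-|S\mathbin\triangle U(w)|\mid w\in[q]^\ell\setminus P\}\bigr),
\]
and $\err(f)$ is the sum of its errors on all tests.
\end{definition}

\noindent
Changing whether one slot is selected changes the error on its test by at most one.

A constraint on Boolean variables $x_1,\dots,x_\ell$ can be written as a test. Let $H$ consist of two disjoint edges, so that $r=1$ and $q=2$, and let the two letters stand for false and true. In the stages $i$ and $2\ell+1-i$, label the ends of the first edge by $\neg x_i$ and those of the second by~$x_i$. Let $P$ be the set of satisfying tuples. An assignment that satisfies the constraint passes this test. One that violates it has error one.

\subsection{From test systems to tours}\label{sec:tours}

\begin{construction}\label{con}
Given a test system, we build a DRPP instance as follows.

\emph{Required arcs.} There is a \emph{hub} vertex with a required loop of weight~0. All other required arcs form vertex-disjoint cycles, called \emph{tracks}. A track has a linearly ordered, possibly empty, set of vertices called \emph{positions}, followed by one more vertex, its \emph{port}. Consecutive vertices are joined by \emph{forward arcs} of weight~0. A \emph{closing arc} of weight~1 leads from the port to the first vertex.

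Each variable~$x$ has two tracks $\mathrm{in}_x$ and $\mathrm{out}_x$ without positions. Each slot has a track, with which we identify it. Consider a test $(H,\ell,P)$ and $i\in[\ell]$. A slot is \emph{left} or \emph{right} according to the side of its vertex in~$H$. The positions of the slots are words, in lexicographic order:
\begin{compactitem}
\item in stage~$i$, left slots have the positions $[q]^{i-1}$ and right slots have the positions $[q]^i$;
\item in stage $2\ell+1-i$, left slots have the positions $[q]^i$ and right slots have the positions $[q]^{i-1}$.
\end{compactitem}

\emph{Other arcs.} Each remaining arc either enters the hub and has weight~0, or enters a track and has weight~1. We call the latter \emph{links}.

For each variable~$x$, there are arcs from the hub to $\mathrm{in}_x$ and from $\mathrm{out}_x$ to the hub. For each truth value~$\beta$, there is a \emph{route}. This is a path of links from $\mathrm{in}_x$ to $\mathrm{out}_x$ that passes, in any order, through the ports of the slots labeled by the literal that $x=\beta$ makes false. Thus the port of each slot lies on exactly one route.

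Each test has the following \emph{test links}:
\begin{compactenum}
\item from the hub to the empty word on each left slot of stage~1;
\item for each $i\in[\ell]$, $a\in[q]$, $u\in[q]^{i-1}$, and each edge of~$M_a$ with left end~$y$ and right end~$y'$, one from~$u$ on $(i,y)$ to~$ua$ on $(i,y')$, and one from~$ua$ on $(2\ell+1-i,y)$ to~$u$ on $(2\ell+1-i,y')$;
\item for each $j<2\ell$, from each position~$u$ on each right slot of stage~$j$ to the position~$u$ on each left slot of stage $j+1$, except that for $j=\ell$ these links exist only if $u\in P$.
\end{compactenum}
Finally, an arc leads from the empty word on each right slot of stage~$2\ell$ to the hub.
\end{construction}

\noindent
The routes make the graph strongly connected. If $\tau$ is the number of tracks, then $b=0$, $c=\tau+1$, and $\omega(R)=\tau$.

\begin{lemma}\label{lem:word}
Let $(H,\ell,P)$ be a test and $w\in[q]^\ell\setminus P$. A walk of forward arcs and test links from the hub to a right slot of stage~$2\ell$ of this test enters a slot outside of $U(w)$.
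\end{lemma}
\begin{proof}
Assume that it enters only slots of $U(w)$. Since $M_{w_i}$ is induced, its links inside the stages $i$ and $2\ell+1-i$ belong to edges of~$M_{w_i}$. So it appends the letter~$w_i$ in stage~$i$ and removes the letter~$w_i$ in stage $2\ell+1-i$.

Forward arcs only increase the position, and appending the same letter to two words preserves their order. By induction, the walk leaves stage $i\le\ell$ at a position that is at least $w_1\cdots w_i$. It leaves stage~$\ell$ at a position in~$P$, which is therefore strictly greater than~$w$.

Suppose that it enters stage $2\ell+1-i$ at a position strictly greater than $w_1\cdots w_i$. It then takes a link from some position $uw_i>w_1\cdots w_i$ to the position~$u$. Hence $u>w_1\cdots w_{i-1}$, and the same strict inequality holds when it enters the next stage. For $i=1$, we obtain that the empty word is greater than itself, a contradiction.
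\end{proof}

\begin{lemma}\label{lem:tours}
Apply Construction~\ref{con} to a test system in which each variable occurs in at most $k$ labels.
\begin{compactenum}[(i)]
\item If some assignment passes all tests, then there is a tour of weight~$2\tau$.
\item If there is a tour of weight $2\tau+\Delta$, then there is an assignment~$f$ with $\err(f)\le(k+1)\Delta$.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) For each variable, take the closed walk from the hub along the route of its value. These walks enter each variable track and each unselected slot exactly once.

For a test whose selected slots are $U(w)$ with $w\in P$, number the edges of each~$M_{w_i}$ from $1$ to~$r$. For each $j\in[r]$, take the closed walk from the hub that uses the $j$-th edge in every stage and visits only positions that are prefixes of~$w$. These walks enter each selected slot exactly once. Together with~$R$, all our walks form a connected balanced digraph of weight~$2\tau$.

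(ii) Remove one copy of each required arc from the tour. The remaining multiset~$D$ of arcs is balanced. For a track~$z$, let $e(z)$ count the links of~$D$ that enter~$z$, and let $\rho(z)$ count the copies of its closing arc in~$D$. The tour has to enter each track, so $e(z)\ge1$ and
\begin{equation}\label{eq:delta}
\Delta=\sum_z\bigl(e(z)-1+\rho(z)\bigr).
\end{equation}

\emph{The assignment.} A variable~$x$ \emph{owns} $\mathrm{in}_x$, $\mathrm{out}_x$, and the slots labeled by its literals. Call $x$ \emph{good} if $e(\mathrm{out}_x)=1$ and $\rho(z)=0$ for all tracks~$z$ that it owns. Each track has exactly one owner. By~\eqref{eq:delta}, at most $\Delta$ variables are not good.

Let $x$ be good. The only arcs leaving the port of a slot are its closing arc and the next link of its route. Hence the multiplicities in~$D$ do not decrease along either route of~$x$. The first links of the two routes have total multiplicity $e(\mathrm{in}_x)\ge1$, and their last links have total multiplicity one. So all links of one route occur exactly once in~$D$, and no link of the other route occurs. Let $f(x)$ be the value of the route that is used. Assign the other variables arbitrarily.

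For a slot~$z$, let $\sigma(z)\in\{0,1\}$ indicate whether $f$ selects it, and let $\nu(z)$ count the test links of~$D$ that enter it. If its owner is good, then $e(z)=\nu(z)+1-\sigma(z)$, that is, $|\nu(z)-\sigma(z)|=e(z)-1$. For each of the at most $k\Delta$ other slots, we still have $|\nu(z)-\sigma(z)|\le e(z)$. With~\eqref{eq:delta}, we get
\begin{equation}\label{eq:slots}
\sum_{\text{slots }z}\bigl(|\nu(z)-\sigma(z)|+\rho(z)\bigr)\le(k+1)\Delta.
\end{equation}

\emph{The error.} Split $D$ into closed walks. Fix a test $T=(H,\ell,P)$ and a word $w\in[q]^\ell\setminus P$. There are $r$ right slots of stage~$2\ell$ in $U(w)$. For each such slot~$z$ with $\nu(z)\ge1$, pick a copy of a test link entering~$z$ and follow its closed walk backwards. Positions are entered only by test links, forward arcs, and closing arcs, and the first two kinds form no cycle. So we stay within~$T$ until we meet a closing arc or the hub, and we stop there.

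The resulting segments share no copy of an arc, since each of them ends with its only link into a right slot of stage~$2\ell$. Each segment contains a closing arc or, by Lemma~\ref{lem:word}, a test link into a slot outside of $U(w)$. Summing over the slots of~$T$, and writing $S$ for the selected ones, we get
\begin{align*}
r&\le|\{z\in U(w)\mid\nu(z)=0\}|+\sum_{z\notin U(w)}\nu(z)+\sum_z\rho(z)\\
&\le|S\mathbin\triangle U(w)|+\sum_z\bigl(|\nu(z)-\sigma(z)|+\rho(z)\bigr).
\end{align*}
Thus the last sum bounds $\err(f,T)$. Adding over all tests and using~\eqref{eq:slots} proves~(ii).
\end{proof}

\subsection{A composition with a gap}\label{sec:compose}

We encode 3-CNF formulas so that they can be padded to any greater length. The length~$s$ below is assumed to be large enough to encode some satisfiable formula.

\begin{lemma}\label{lem:compose}
There are a positive integer~$\kappa$, a rational $\eta>0$, and a polynomial-time algorithm with the following behavior. Its input is an $(n,r,q)$-RS graph~$H$ with $r\ge1$ and $q\ge2$, an integer $t\ge1$, and an $s$-bit formula~$\varphi_w$ for each $w\in[q]^t$. Its output is a DRPP instance~$I$ with weights 0 and~1, $b=0$, and $c=\tau+1\le(nst)^\kappa$ such that
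\begin{compactenum}[(i)]
\item $\OPT(I)\le2\tau$ if some $\varphi_w$ is satisfiable, and
\item $\OPT(I)\ge\bigl(1+\frac{\eta r}{nt}\bigr)2\tau$ otherwise.
\end{compactenum}
\end{lemma}
\begin{proof}
Let $E\colon\{0,1\}^s\to\{1,2\}^m$ be the code from Section~\ref{sec:prelims}. For each $j\in[m]$, define the test
\[
T_j=(H,t+1,P_j),\qquad P_j=\{w\,E(\varphi_w)_j\mid w\in[q]^t\},
\]
where $w\,E(\varphi_w)_j$ is the word~$w$ followed by the $j$-th letter of $E(\varphi_w)$. Label each slot of these tests by a variable of its own. Let $X$ consist of these $4(t+1)nm$ variables and of further variables that encode a word $w\in[q]^t$, an $s$-bit formula~$\varphi$, and a truth assignment for~$\varphi$. Since $q\le n^2$ and $s\le m$, we have $|X|=O(tnm)$.

Let $\Phi$ be a circuit on~$X$ that accepts if and only if the encoded truth assignment satisfies~$\varphi$ and, for each~$j$, the selected slots of~$T_j$ are exactly $U(w\,E(\varphi)_j)$. This circuit does not depend on the formulas~$\varphi_w$ and can be built in time $\poly(nst)$. Let $\Psi$ be obtained from it by Proposition~\ref{prop:dinur}.

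Let the test system~$\mathcal S_0$ consist of $|\Psi|$ copies of each~$T_j$ and of $|X|$ copies of each constraint of~$\Psi$, written as tests. Copies carry the same labels. It has $O(|\Psi||X|)$ slots.

To bound the number of occurrences of each variable, we use the expander replacement of Papadimitriou and Yannakakis~\cite{PY91}. Replace each variable by one \emph{clone} for each slot that it labels. Put an expander on its clones and add an equality constraint for each edge. In the resulting system~$\mathcal S$, each variable occurs in $O(1)$ labels. Let $I$ be obtained from~$\mathcal S$ by Construction~\ref{con}. Then
\begin{equation}\label{eq:tau}
\tau=O(|\Psi||X|)=O(|\Psi|\,tnm),
\end{equation}
which is polynomial in~$nst$. Each track has $O(q^{t+1})$ vertices, so the running time is polynomial in the input length.

(i) If $\varphi_w$ is satisfiable, then some assignment satisfying~$\Phi$ encodes~$w$ and $\varphi=\varphi_w$. It passes each~$T_j$ and extends to an assignment satisfying~$\Psi$. Giving each clone the value of its variable passes all tests of~$\mathcal S$, and Lemma~\ref{lem:tours}(i) applies.

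(ii) Suppose that no $\varphi_w$ is satisfiable, and let $\OPT(I)=2\tau+\Delta$. By Lemma~\ref{lem:tours}(ii), some assignment~$f$ for~$\mathcal S$ has $\err(f)=O(\Delta)$. Let $f_0$ give each variable of~$\mathcal S_0$ the majority value of its clones. By expansion, the number of clones in a minority is at most the number of violated equality constraints. Each of these constraints contributes one to $\err(f)$, and each clone labels only one slot of~$\mathcal S_0$. Hence $\err(f_0)\le\err(f)$.

Take an assignment satisfying~$\Phi$ that is nearest to~$f_0$ on~$X$. Let its distance be~$\mu$, and let it encode~$w$ and~$\varphi$. By Proposition~\ref{prop:dinur}, the copies of~$\Psi$ give
\[
\err(f_0)\ge\eta_0\mu|\Psi|.
\]
Since $\varphi$ is satisfiable, $\varphi\ne\varphi_w$. Thus $w\,E(\varphi)_j\notin P_j$ for at least $m/4$ indices~$j$. The sets of slots that $f_0$ selects in $T_1,\dots,T_m$ differ from the traces of the words $w\,E(\varphi)_j$ in at most $\mu$ slots altogether. So the copies of the tests~$T_j$ give
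\[
\err(f_0)\ge|\Psi|\,(mr/4-\mu).
\]
Eliminating~$\mu$, we get $(1+1/\eta_0)\err(f_0)\ge|\Psi|mr/4$. By~\eqref{eq:tau}, it follows that $\Delta=\Omega(\tau r/(nt))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

For any $\eps<\eta r/(nt)$, a $(1+\eps)$-approximate kernelization gives the following protocol for deciding whether one of $q^t$ formulas is satisfiable. The first player builds the instance of Lemma~\ref{lem:compose}, computes its kernel, and sends it. The second player returns an optimal tour for the kernel. The first player lifts this tour and accepts if and only if its weight is less than $(1+\eta r/(nt))2\tau$. The protocol is correct by Lemma~\ref{lem:compose}, and its cost is the size of the kernel.

By Proposition~\ref{prop:dvm}, it suffices to choose~$H$ and~$t$, for all large~$s$, so that the first player runs in polynomial time, $q^t$ is polynomial in~$s$, and the kernel has size $O(q^t)$. In both parts, we will have $n,t\le s$ and hence $c\le s^{3\kappa}$.

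(i) Suppose that the kernel size is at most $g(\eps)c^a$ for an integer~$a\ge1$. Apply Proposition~\ref{prop:rs} with the largest even~$d$ such that $(2d)^d\le s$. Then $r=n/4$, $q\le s$, and $\log q=\Theta(\log s/\log\log s)$. Let $t$ be minimal with $q^t\ge s^{3\kappa a+1}$. Then $q^t\le s^{3\kappa a+2}$ and $t=\Theta(\log\log s)$. For $\eps=\eta/(8t)$ and large~$s$, we get
\[
g(\eps)=2^{2^{o(\log\log s)}}\le s.
\]
So the first player runs in polynomial time, and the kernel has size at most $s\cdot s^{3\kappa a}\le q^t$.

(ii) We may take $\gamma$ and~$\delta$ to be rational. Let $\theta=\gamma\delta\eta/(12\kappa)$, fix $\eps\le\gamma\eta/2$, and let $t=\lfloor\gamma\eta/(2\eps)\rfloor$. Then $\eps<\gamma\eta/t$ and $t\ge\gamma\eta/(4\eps)$. The first player co-nondeterministically guesses an $(s,\lceil\gamma s\rceil,\lceil s^\delta\rceil)$-RS graph together with its matchings. She accepts at once if the guess is invalid and runs the protocol otherwise. Since a valid guess exists, this is correct. The number $q^t$ is polynomial in~$s$, and a kernel of size $O(c^{\theta/\eps})$ has size
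\[
O(s^{3\kappa\theta/\eps})=O(s^{\delta\gamma\eta/(4\eps)})\subseteq O(s^{\delta t})\subseteq O(q^t).\tag*{\qed}
\]

\section{An approximate kernelization scheme}\label{sec:psaks}

We now turn the results of Section~\ref{sec:structure} into two reduction rules. The first is exact and bounds the total excess. The second bounds the numbers of vertices and required arcs. Section~\ref{sec:proof} combines them to prove Theorem~\ref{thm:psaks}.

\subsection{Reducing the total excess}

\begin{rrule}\label{rr:excess}
Compute $M$ and~$F$ as in Lemma~\ref{lem:prox}. Add each jump $(u,v)$ of~$F$ to~$G$ as a new arc of weight $\dist(u,v)$, and require it as often as it occurs in~$F$.
\end{rrule}

\begin{lemma}\label{lem:excess}
Let Reduction Rule~\ref{rr:excess} turn~$I$ into~$I_1$.
\begin{compactenum}[(i)]
\item We have $\OPT(I_1)\le\OPT(I)$, and each tour for~$I_1$ can be turned in polynomial time into one for~$I$ of the same weight.
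\item The required arcs of~$I_1$ have at most $c$ components, at most $b$ imbalanced vertices, and total excess at most $b^2c$.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) Distances do not change. If $D$ is a minimum-weight Eulerian extension containing~$F$, then $D\setminus F$ is an Eulerian extension for~$I_1$. Thus Lemma~\ref{lem:prox} and Proposition~\ref{prop:ee} give the inequality. To convert a tour, replace the new arcs by shortest paths.

(ii) The new arcs join imbalanced vertices of~$R$, so there are no new components or imbalanced vertices. The multiset $M\setminus F$ balances $R\uplus F$. It has at most $b^2$ distinct jumps, each of multiplicity less than~$c$.
\end{proof}

\subsection{Reducing the number of vertices and required arcs}

A component of total excess $\beta>0$ splits into $\beta$ trails whose ends are imbalanced. To find them, balance the component with $\beta$ dummy arcs, take an Euler tour, and delete the dummy arcs again. A balanced component forms a single closed trail.

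\begin{rrule}\label{rr:shrink}
Let $t\ge1$.
\begin{compactenum}
\item Compute a minimum-weight realization of each itinerary of length at most $2t-1$. Let $U_0$ consist of the terminals and the vertices of these realizations.
\item Split each component into trails as above. Select the ends of all open trails and, for each vertex of~$U_0$, one of its occurrences on a trail.
\item For each component, take a spanning tree of the graph on its trails in which two trails are adjacent if they share a vertex. For each tree edge, choose a shared vertex and select one of its occurrences on each of the two trails.
\item Let $U$ be the set of vertices with a selected occurrence. Shortcut each trail to its selected occurrences, and let $R'$ be the resulting multiset of jumps.
\item Return the complete digraph with loops on~$U$, with weights $\dist$ and required arcs~$R'$. Add one more required loop, of weight $\omega(R)-\omega(R')$, at any vertex.
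\end{compactenum}
\end{rrule}

\noindent
A closed trail with one selected occurrence becomes a loop. By the triangle inequality, the last loop has nonnegative weight.

\begin{lemma}\label{lem:shrink}
Let Reduction Rule~\ref{rr:shrink} turn an instance~$I_1$ of total excess~$\beta$ into~$I_2$.
\begin{compactenum}[(i)]
\item The instance $I_2$ has $O(t^2(b+c)^2c^{2t-1}+\beta)$ vertices and required arcs. It is computable in $c^{2t}\poly(t|I_1|)$ time.
\item We have $\OPT(I_2)\le(1+1/t)\,\OPT(I_1)$, and each tour for~$I_2$ can be turned in polynomial time into one for~$I_1$ of at most the same weight.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) There are at most $((b+c)^2+1)\cdot2t\,c^{2t-1}$ itineraries, and each adds fewer than $2t$ vertices to~$U_0$. A minimum-weight realization is a shortest path in a layered graph whose layers are the components of the itinerary. For a closed itinerary, we try all choices of the first vertex. Apart from the ends of the $\beta$ open trails, at most $|U_0|+2\beta$ occurrences are selected. Hence $|U|\le|U_0|+\beta$ and $|R'|\le|U_0|+3\beta$.

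(ii) Shortcutting preserves the excess of each vertex, and all vertices outside of~$U$ are balanced. Each component~$C$ of~$R$ contains a terminal. By step~3, $V(C)\cap U$ is the vertex set of a component of~$R'$. Therefore, a multiset of jumps with ends in~$U$ is an Eulerian extension for~$I_2$ if and only if it is one for~$I_1$.

Distances between vertices of~$U$ are the same in both instances, and so is the total weight of the required arcs. The claim on tours now follows from Proposition~\ref{prop:ee}. The inequality follows from Lemma~\ref{lem:pieces}, whose Eulerian extension has all its ends in $U_0\subseteq U$.
\end{proof}

\subsection{The scheme (proof of Theorem~\ref{thm:psaks})}\label{sec:proof}

\subsubsection{Shrinking the graph}
Let $t=\lceil2/\eps\rceil$. Apply Reduction Rule~\ref{rr:excess} to~$I$ and Reduction Rule~\ref{rr:shrink} to the result. Let $I_2$ be the instance obtained and $R_2$ its required arcs. By Lemmas~\ref{lem:excess} and~\ref{lem:shrink},
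\begin{equation}\label{eq:opt2}
\OPT(I_2)\le(1+\eps/2)\,\OPT(I).
\end{equation}

\subsubsection{Shrinking arc weights}
We round the weights, much as in~\cite{LPRS17,BFT20}. Let $\Lambda$ be the largest arc weight in~$I_2$. It is a distance between two vertices of $V(R)$ or the weight of the added loop. In both cases, $\Lambda\le\OPT(I)$ by Lemma~\ref{lem:excess}(i). If $\Lambda=0$, we return $I'=I_2$, all of whose tours have weight zero. Otherwise, let
\[
\mu=\frac{\eps\Lambda}{4|R_2|}\qquad\text{and}\qquad\omega'(a)=\Bigl\lceil\frac{\omega(a)}{\mu}\Bigr\rceil\quad\text{for each arc }a,
\]
and let $I'$ be~$I_2$ with the weights~$\omega'$.

\subsubsection{Kernel size analysis}
We have $2t-1\le4/\eps+1$, and the total excess after the first rule is at most $b^2c$. By Lemma~\ref{lem:shrink}(i), the instance~$I'$ has $O(N)$ vertices and required arcs and is computed within the claimed time. Its weights are at most $4|R_2|/\eps+1=O(N/\eps)$. This proves parts (i) and~(ii).

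\subsubsection{Approximation factor analysis}
Each jump of~$I_2$ is an arc of~$I_2$. By Proposition~\ref{prop:ee}, some optimal tour for~$I_2$ therefore has at most $2|R_2|$ arcs. Together with~\eqref{eq:opt2}, this gives
\[
\mu\cdot\OPT(I')\le\OPT(I_2)+2|R_2|\mu\le(1+\eps/2)\,\OPT(I)+\eps\Lambda/2\le(1+\eps)\,\OPT(I).
\]
If $W$ is an $\alpha$-approximate tour for~$I'$, then its weight in~$I_2$ is
\[
\omega(W)\le\mu\cdot\omega'(W)\le\alpha\mu\cdot\OPT(I')\le\alpha(1+\eps)\,\OPT(I).
\]
By Lemmas~\ref{lem:shrink}(ii) and~\ref{lem:excess}(i), $W$ can be turned in polynomial time into a tour for~$I$ of at most this weight. This proves part~(iii).\qed

\section{Conclusion}

The directed Rural Postman Problem has a PSAKS for the parameter $b+c$. Unlike in the undirected case, and unless \collapse, no such scheme can be polynomial in~$1/\eps$ in both size and running time. The difference already appears when the required arcs form disjoint cycles.

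Two questions remain. The first concerns the converse of Theorem~\ref{thm:hard}(ii): if RS graphs with matchings of linear size have only $n^{o(1)}$ matchings, does DRPP have a scheme of size $g(\eps)(b+c)^{O(1)}$? Lemma~\ref{lem:compose} accepts any RS graph, so each denser construction strengthens Theorem~\ref{thm:hard}(i). The second is whether DRPP has a PSAKS for~$c$ alone. Our scheme treats all imbalanced vertices as terminals. Avoiding this seems to require, among other things, small networks that approximately preserve minimum-cost flows between few terminals.

\small
\begin{thebibliography}{99}
\bibitem{AMO93} R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin. \emph{Network Flows}. Prentice Hall, 1993.
\bibitem{BFT20} R.~van Bevern, T.~Fluschnik, and O.~Yu. Tsidulko. On approximate data reduction for the Rural Postman Problem: Theory and experiments. \emph{Networks} 76(4), 2020. arXiv:1812.10131.
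\bibitem{BKS17} R.~van Bevern, C.~Komusiewicz, and M.~Sorge. A parameterized approximation algorithm for the mixed and windy capacitated arc routing problem: Theory and experiments. \emph{Networks} 70(3), 2017.
\bibitem{BD97} A.~Borchers and D.-Z. Du. The $k$-Steiner ratio in graphs. \emph{SIAM J. Comput.} 26(3), 1997.
\bibitem{DM14} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM} 61(4), 2014.
\bibitem{Din07} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54(3), 2007.
\bibitem{DMNW13} F.~Dorn, H.~Moser, R.~Niedermeier, and M.~Weller. Efficient algorithms for Eulerian Extension and Rural Postman. \emph{SIAM J. Discrete Math.} 27(1), 2013.
\bibitem{FLN02} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky. Monotonicity testing over general poset domains. In \emph{Proc. STOC}, 2002.
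\bibitem{FLL23} F.~V. Fomin, T.-N. Le, D.~Lokshtanov, S.~Saurabh, S.~Thomass\'e, and M.~Zehavi. Lossy kernelization for (implicit) hitting set problems. arXiv:2308.05974, 2023.
\bibitem{Fox11} J.~Fox. A new proof of the graph removal lemma. \emph{Ann. of Math.} 174(1), 2011.
\bibitem{GKK12} A.~Goel, M.~Kapralov, and S.~Khanna. On the communication and streaming complexity of maximum bipartite matching. In \emph{Proc. SODA}, 2012.
\bibitem{GWY17} G.~Gutin, M.~Wahlstr\"om, and A.~Yeo. Rural Postman parameterized by the number of components of required edges. \emph{J. Comput. Syst. Sci.} 83(1), 2017.
\bibitem{LR76} J.~K. Lenstra and A.~H.~G. Rinnooy Kan. On general routing problems. \emph{Networks} 6(3), 1976.
\bibitem{LLL26} H.~Li, J.~Li, W.~Li, R.~Xie, and X.~Yang. Approximating the Rural Postman Problem below 3/2. arXiv:2608.27607, 2026.
\bibitem{LPRS17} D.~Lokshtanov, F.~Panolan, M.~S. Ramanujan, and S.~Saurabh. Lossy kernelization. In \emph{Proc. STOC}, 2017.
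\bibitem{PY91} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. Syst. Sci.} 43(3), 1991.
\bibitem{Pra25} K.~Pratt. A note on Ordered Ruzsa--Szemer\'edi graphs. arXiv:2502.02455, 2025.
\bibitem{RS78} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, 1978.
\bibitem{SBNW11} M.~Sorge, R.~van Bevern, R.~Niedermeier, and M.~Weller. From few components to an Eulerian graph by adding arcs. In \emph{Proc. WG}, 2011.
\bibitem{STV20} O.~Svensson, J.~Tarnawski, and L.~A. V\'egh. A constant-factor approximation algorithm for the asymmetric traveling salesman problem. \emph{J. ACM} 67(6), 2020.
\end{thebibliography}

\end{document}
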